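\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Gs}{\mathscr{G}}
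\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Universal $\dbar$ Homotopy Operators]{Universal $\overline\partial$ Homotopy Operators on $C^{1,1}$ Domains from One Kernel Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A26 (primary); 32T15, 32W05, 46E35 (secondary)}
\keywords{Cauchy--Riemann equations, weighted integral formulae, reproducing formulae, negative Sobolev spaces}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L.~Yao: a bounded, locally strongly $\mathbb C$-linearly convexifiable domain with $C^{1,1}$ boundary has $\overline\partial$ homotopy operators that gain half a derivative on $H^{s,p}$ and $\mathscr C^s$ for all $s\in\mathbb R$ and $1<p<\infty$ at once. The local operators are obtained by inserting the Berndtsson--Andersson operator between the two factors of a reproducing formula supported in a cone. The estimates for all $s$ and $p$ then follow from Schur's test for the first derivatives of its kernel.
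\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the following result.

\begin{thm}[Yao {\cite[Theorem~1.1]{Yao}}]\label{Thm::Main}
Let $\Omega\subset\C^n$ be a bounded domain with $C^{1,1}$ boundary that is locally strongly $\C$-linearly convexifiable. There exist linear operators $\Hc_q:\Ss'(\Omega;\wedge^{0,q})\to\Ss'(\Omega;\wedge^{0,q-1})$, $1\le q\le n$, with the following properties, where $\Hc_{n+1}=0$.
\begin{enumerate}[(i)]
\item Every $f\in\Ss'(\Omega;\wedge^{0,q})$ with $1\le q\le n$ satisfies $f=\dbar\Hc_qf+\Hc_{q+1}\dbar f$.
\item Each $\Hc_q$ is bounded from $H^{s,p}(\Omega)$ to $H^{s+\frac12,p}(\Omega)$ and from $\Co^s(\Omega)$ to $\Co^{s+\frac12}(\Omega)$, for all $s\in\R$ and $1<p<\infty$.
\item The operator $\Pc=\id-\Hc_1\dbar$ on functions is bounded on $H^{s,p}(\Omega)$ and on $\Co^s(\Omega)$, for all $s\in\R$ and $1<p<\infty$. In particular it is bounded on $L^p(\Omega)$.
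\end{enumerate}
\end{thm}

Here $\Ss'(\Omega)$ consists of the distributions on $\Omega$ that extend to $\C^n$. The Sobolev spaces $H^{s,p}$ and the H\"older--Zygmund spaces $\Co^s$ are recalled in Appendix~\ref{Sec::Spaces}. The geometric hypothesis is Definition~\ref{Defn::Convex}. It is satisfied by strongly pseudoconvex $C^2$ domains and by strongly $\C$-linearly convex $C^{1,1}$ domains. We prove Theorem~\ref{Thm::Main} in full. The additional Triebel--Lizorkin, $L^p$-$L^q$ and top degree estimates of \cite[Theorem~6.1]{Yao} are not considered here.

\subsection{The obstruction and the new construction}
The classical $\dbar$ kernels contain two derivatives of a defining function. On a $C^{1,1}$ domain they are therefore only bounded and measurable in the integration variable, and cannot be paired with a distribution. The proof in \cite{Yao} extends $f$ by an operator $\mathcal E$ and writes the commutator $[\dbar,\mathcal E]f$ as a sum of high order derivatives in $2n$ directions. For each direction it then integrates by parts against a different kernel, chosen to be smooth in that direction.

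We arrange instead that the kernel is applied only to smooth forms. Near a boundary point there is a reproducing formula
\[
f=\theta*f+\sum_{j\ge1}2^{-j}(\dv a_j)*b_j*f,
\]
in which $\theta$ is smooth and $a_j,b_j$ live at frequency $2^j$. Convolution with $a_j$ or $b_j$ only uses points of the domain at distance $\gtrsim2^{-j}$ from the boundary. To an operator $A$ on smooth forms we associate
\begin{equation}\label{Eqn::Idea}
A^\sharp f=\sum_{j\ge1}2^{-j}(\dv a_j)*A(b_j*f).
\end{equation}
Convolutions commute with $\dbar$, so $A\mapsto A^\sharp$ preserves homotopy formulae up to the smooth term $\theta*f$. The inner convolution converts the regularity of $f$ into a bound on the size of $b_j*f$, and the outer one converts size back into regularity. As a result, $A^\sharp$ gains half a derivative for \emph{every} $s$ once $\dist(\cdot,b\Omega)^{1/2}\nabla A$ passes Schur's test. This test is elementary for the Berndtsson--Andersson kernel, after its Bochner--Martinelli part is split off.

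The proof thus uses one solution kernel per chart and differentiates it once, in the free variable. It needs no extension operator, commutator, anti-derivative operators, or embeddings between weighted and fractional Sobolev spaces. The passage from local to global operators is made by a Neumann series, in place of the spectral decomposition in \cite[Section~2]{Yao}.

\subsection{Historical remarks}
Integral solution operators on strongly pseudoconvex domains go back to Henkin and to Grauert and Lieb; see \cite{Range}. For $C^2$ boundaries, the gain of $\frac12$ was proved on $\Co^s$, $s>1$, by Gong \cite{Gong}, and on $H^{s,p}$, $s>1/p$, by Shi and Yao \cite{ShiYaoC2}. Gong and Lanzani \cite{GongLanzani} obtained the H\"older--Zygmund estimate for $s>1$ on strongly $\C$-linearly convex $C^{1,1}$ domains. Negative indices were reached for smooth boundaries in \cite{ShiYaoNeg}, and then for $C^{1,1}$ boundaries in \cite{Yao}.

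Most of our ingredients are known. The reproducing formula is a truncated form of Rychkov's \cite{Rychkov}, and \eqref{Eqn::Idea} is modelled on his extension operator, which has extension by zero in the place of $A$. Rychkov's construction was brought to the $\dbar$ problem in \cite{ShiYaoC2}. Splitting the data by cone-supported convolutions that commute with $\dbar$ is also central to \cite{Yao}. The divergence form of the first factor appears in the work of Costabel, McIntosh and Taggart \cite{CMT} on the de Rham complex. The kernel is that of Berndtsson and Andersson \cite{BA}, and Lemma~\ref{Lem::Convexify} is Narasimhan's convexification argument applied to Hessians that exist almost everywhere. Removing a compact remainder by a finite rank correction is the method of Leiterer and Laurent-Thi\'ebaut \cite{Leiterer,LTL}; see also \cite{GongShi,Yao}. Our contribution is the use of \eqref{Eqn::Idea} to reduce all the estimates to a single bound.

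\subsection{Organization and notation}
Section~\ref{Sec::Parametrix} reduces the theorem to the construction of a parametrix. Section~\ref{Sec::Reproducing} studies $A^\sharp$, and Section~\ref{Sec::Kernel} estimates the kernel. These three sections are independent of each other. Section~\ref{Sec::Local} gives the local formulae and Section~\ref{Sec::Proof} glues them. The textbook facts (F1)--(F5) on function spaces are listed in Appendix~\ref{Sec::Spaces}.

A \emph{form} is a sum of $(0,q)$-forms, $0\le q\le n$. Convolutions and the real gradient $\nabla$ act on coefficients, and we omit $\wedge^{0,q}$ from the names of spaces. We write $\B(x,r)$ for an open ball, $\B_r=\B(0,r)$, and $\Es'(U)$ for the distributions with compact support in $U$. Also $\partial\rho\cdot v=\sum_jv_j\,\partial\rho/\partial z_j$, and $\Bc$ is the Bochner--Martinelli operator.

The symbol $\Xs^s$ stands for any one of the scales $H^{s,p}$ ($1<p<\infty$) and $\Co^s$. The associated space of sequences of functions is
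\[
\Ys=L^p(\C^n;\ell^2)\ \text{ if }\Xs^s=H^{s,p},\qquad \Ys=L^\infty(\C^n;\ell^\infty)\ \text{ if }\Xs^s=\Co^s.
\]
A linear operator \emph{gains $\gamma$} if it is bounded from $\Xs^s$ to $\Xs^{s+\gamma}$ for every scale and every $s\in\R$. For example, $\dbar$ gains $-1$.

\section{Correcting a Parametrix}\label{Sec::Parametrix}

\begin{prop}\label{Prop::Parametrix}
Let $\Omega$ be a bounded pseudoconvex Lipschitz domain. Let $\Hc'$ be an operator on forms in $\Ss'(\Omega)$ that lowers the degree by one and gains $\frac12$. Suppose that
\[
\Rc:=\id-\dbar\Hc'-\Hc'\dbar
\]
gains $0$ on functions and gains $\frac12$ in positive degrees. Then the conclusions of Theorem~\ref{Thm::Main} hold on $\Omega$.
\end{prop}

\begin{proof}
Until the last paragraph, all operators are applied to forms of positive degree. Note that $\Rc$ commutes with $\dbar$.

\emph{Making the remainder small.} Let $\Gs=\{u\in L^2(\Omega):\dbar u\in L^2(\Omega)\}$, with the graph norm. Forms smooth on $\overline\Omega$ are dense in $\Gs$, by the usual argument of localizing, translating and mollifying. By H\"ormander's theorem \cite[Theorem~2.2.3]{Hormander65}, a $\dbar$-closed $f\in L^2(\Omega)$ of positive degree equals $\dbar u$ for some $u$ with $\|u\|_{L^2}\lesssim\|f\|_{L^2}$. Let $\Pi$ be the orthogonal projection onto $\ker\dbar$, and let $\Sc f$ be the solution of $\dbar u=\Pi f$ orthogonal to $\ker\dbar$. Then $\Sc:L^2\to\Gs$ is bounded, and for $u\in\Gs$ of positive degree
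\begin{equation}\label{Eqn::L2Homotopy}
u=\Pi u+(u-\Pi u)=\dbar\Sc u+\Sc\dbar u.
\end{equation}

Since $\Rc^3$ maps $H^{-1,2}$ to $H^{1/2,2}$, (F5) shows that $\Sc\Rc^3:H^{-1,2}\to\Gs$ is compact. It is therefore a norm limit of finite rank operators. Pairings with test forms separate the points of the Hilbert space $H^{-1,2}(\Omega)$, so they are dense in its dual. Hence for any $\eps>0$ there is a finite sum
\[
\Nc f=\sum_i\langle f,\varphi_i\rangle v_i,\qquad\varphi_i\in C_c^\infty(\Omega),\quad v_i\in C^\infty(\overline\Omega),
\]
which lowers the degree by one and satisfies $\|\Sc\Rc^3-\Nc\|_{H^{-1,2}\to\Gs}<\eps$. The operator $\Nc$ is defined on $\Ss'(\Omega)$ and gains any amount. Put
\[
\Hc''=\Hc'(\id+\Rc+\Rc^2)+\Nc,\qquad \Rc'=\id-\dbar\Hc''-\Hc''\dbar=\Rc^3-\dbar\Nc-\Nc\dbar.
\]
Then $\Hc''$ gains $\frac12$, while $\Rc'$ gains $\frac32$ and commutes with $\dbar$. For $f\in L^2$ we have $\Rc^3f\in H^{3/2,2}\subset\Gs$, so \eqref{Eqn::L2Homotopy} gives
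\[
\Rc'f=\dbar(\Sc\Rc^3-\Nc)f+(\Sc\Rc^3-\Nc)\dbar f.
\]
Thus $\|\Rc'\|_{L^2\to L^2}\lesssim\eps$. Fix $\eps$ so that this norm is less than $1$, and let $\Jc_0$ be the inverse of $\id-\Rc'$ on $L^2$.

\emph{Inverting on all spaces.} If $f\in\Ss'(\Omega)$ and $f=\Rc'f$, then $f=(\Rc')^mf\in L^2$ for large $m$ by (F5), so $f=0$. Given $\Xs^s$, take $m$ so large that $(\Rc')^m$ maps $\Xs^s\to L^2$ and $L^2\to\Xs^s$. Then
\[
\sum_{k=0}^{2m-1}(\Rc')^k+(\Rc')^m\Jc_0(\Rc')^m
\]
is a bounded right inverse of $\id-\Rc'$ on $\Xs^s$. So $\id-\Rc'$ is bijective on $\Ss'(\Omega)$, and its inverse $\Jc$ gains $0$, preserves degrees and commutes with $\dbar$. The operator $\Hc=\Hc''\Jc$ gains $\frac12$ and satisfies $\dbar\Hc+\Hc\dbar=(\id-\Rc')\Jc=\id$. Its restrictions $\Hc_q$ to $(0,q)$-forms have properties (i) and (ii).

\emph{The projection.} Since $\Jc=\id+\Jc\Rc'$, the difference $\Hc-\Hc'=\Hc'(\Rc+\Rc^2)+\Nc+\Hc\Rc'$ gains $1$ in positive degrees. On functions, $\Pc=\id-\Hc\dbar=\Rc-(\Hc-\Hc')\dbar$ therefore gains $0$. This is (iii).
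\end{proof}

\section{A Reproducing Formula Supported in a Cone}\label{Sec::Reproducing}

In this section $D\subset\C^n$ is a bounded convex domain with $0\in bD$, and $\delta(z)=\dist(z,bD)$. Fix $e\in D$ and any $r>0$ with $\B(e,4r)\subset D$. Since $0\notin D$, we have $|e|\ge4r$. We identify $\C^n$ with $\R^{2n}$ and write $\kappa_{[t]}=t^{-2n}\kappa(\cdot/t)$. For vector fields $a$ and $g$, we write $a*g=\sum_{i=1}^{2n}a^i*g^i$.

\begin{lem}\label{Lem::Reproducing}
There are a Schwartz function $\theta$, vector fields $a_j\in C_c^\infty(\B_r;\R^{2n})$ and functions $b_j\in C_c^\infty(\B_r)$, $j\ge1$, with the following properties.
\begin{enumerate}[(i)]
\item\label{Item::Sum} $F=\theta*F+\sum_{j\ge1}2^{-j}(\dv a_j)*b_j*F$ for every $F\in\Es'(\C^n)$.
\item\label{Item::Supp} If $x\in D\cap\B_{2r}$ and $y\in\supp a_j\cup\supp b_j$, then $x-y\in D$ and $\delta(x-y)\ge2^{-j}r$.
\item\label{Item::LP} For every scale and every $s\in\R$,
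\[
\big\|(2^{js}b_j*F)_j\big\|_{\Ys}\lesssim\|F\|_{\Xs^s},\qquad\Big\|\sum_{j\ge1}a_j*g_j\Big\|_{\Xs^s}\lesssim\big\|(2^{js}g_j)_j\big\|_{\Ys}.
\]
The series converges in $\Xs^{s-1}$ when the last norm is finite.
\end{enumerate}
\end{lem}

\begin{proof}
The closed set $\Gamma=\bigcup_{t\ge1}\overline{\B(-te,tr)}$ is stable under addition and under dilation by factors $\ge1$. By \cite[Chapter~VI, \S3.2, Lemma~1]{Stein} there is a continuous, rapidly decreasing real function $\psi$ on $[1,\infty)$ with $\int\psi=1$ and $\int t^k\psi(t)\,dt=0$ for all $k\ge1$. Take a real $h\in C_c^\infty(\B(-e,r))$ with $\int h=1$ and put $\varphi=\int_1^\infty\psi(t)h_{[t]}\,dt$. This is a Schwartz function supported in $\Gamma$, with integral $1$ and with all moments of positive order equal to $0$. Define
\[
a(x)=\int_1^2x\,\varphi_{[t]}(x)\frac{dt}t,\qquad b=3(\varphi+\varphi_{[2]})-2(\varphi*\varphi+\varphi*\varphi_{[2]}+\varphi_{[2]}*\varphi_{[2]}).
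\]
Both are Schwartz and supported in $\Gamma$. All their moments vanish; for $b$ this follows from $\widehat\varphi(\xi)=1+O(|\xi|^\infty)$. Since $t\,\partial_t\varphi_{[t]}=-\dv(x\varphi_{[t]})$, we have $\dv a=\varphi-\varphi_{[2]}$. Hence
\[
(\dv a)*b=\mu-\mu_{[2]},\qquad\text{where }\mu=3\,\varphi*\varphi-2\,\varphi*\varphi*\varphi,\quad\textstyle\int\mu=1.
\]
Dilate this identity by $2^{-j}$ and sum over $j\ge1$. The sum telescopes, and we obtain \ref{Item::Sum} with $\mu,a_{[2^{-j}]},b_{[2^{-j}]}$ in place of $\theta,a_j,b_j$.

Now fix a real $\eta\in C_c^\infty(\B_r)$ equal to $1$ near $0$, and set $a_j=\eta\,a_{[2^{-j}]}$ and $b_j=\eta\,b_{[2^{-j}]}$. Every Schwartz seminorm of the errors $(1-\eta)a_{[2^{-j}]}$ and $(1-\eta)b_{[2^{-j}]}$ is $O(2^{-jM})$ for all $M$. The seminorms of the dilates themselves grow at most like a power of $2^j$. So the truncation changes $\sum_j2^{-j}(\dv a_j)*b_j$ by a Schwartz function, which we absorb into $\theta$. This proves \ref{Item::Sum}.

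In \ref{Item::Supp} we have $y\in2^{-j}\Gamma$, so $|y+te|\le tr$ for some $t\ge2^{-j}$. Moreover $t<1$, because $3rt\le|y|<r$. If $|v|<tr$, then
\[
x-y+v=(1-t)x+t\Big(x+\frac{v-y}t\Big)\in(1-t)D+t\,\B(e,4r)\subset D.
\]

For \ref{Item::LP}, let $\kappa,\kappa'$ be Schwartz functions and suppose that all moments of $\kappa$ vanish. Taylor expansion of $\kappa'$ gives
\[
|\kappa_{[t]}*\kappa'(x)|\le C_Mt^M(1+|x|)^{-2n-1},\qquad0<t\le1,
\]
where $C_M$ is controlled by finitely many seminorms. Apply this, after rescaling, to the convolution of $a_{[2^{-j}]}$ or $b_{[2^{-j}]}$ with the kernel of the Littlewood--Paley operator $\Delta_k$, taking for $\kappa$ the factor at the finer scale. By the same inequality, the truncation errors contribute $O(2^{-M(j+k)}(1+|x|)^{-2n-1})$. With $\Mc$ the Hardy--Littlewood maximal operator, it follows that
\[
|a_j*\Delta_kg|+|b_j*\Delta_kg|\le C_M2^{-M|j-k|}\Mc g,\qquad j\ge1,\ k\ge0.
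\]
Write $F=\sum_k\Delta_k\widetilde\Delta_kF$, where $\widetilde\Delta_k=\sum_{|l-k|\le1}\Delta_l$. Then
\[
|b_j*F|\lesssim\sum_k2^{-M|j-k|}\Mc(\widetilde\Delta_kF),\qquad\Big|\Delta_k\sum_ja_j*g_j\Big|\lesssim\sum_j2^{-M|j-k|}\Mc g_j.
\]
Take $M>|s|+1$. Both estimates follow from (F1), (F2) and Young's inequality for sequences. The second estimate, applied to a single term, gives $\|a_j*g_j\|_{\Xs^{s-1}}=O(2^{-j})$, which justifies the summation.
\end{proof}

Let $A:C^\infty(\overline D)\to L^1_\loc(D)$ be a linear operator on forms. For $F\in\Es'(\B_r)$ we define
\begin{equation}\label{Eqn::Sharp}
A^\sharp F=\sum_{j\ge1}2^{-j}(\dv a_j)*Au_j\quad\text{on }D\cap\B_r,\qquad\text{where }u_j=(b_j*F)|_D.
\end{equation}
Each term makes sense by Lemma~\ref{Lem::Reproducing}~\ref{Item::Supp}. The same property, together with $\supp(b_j*F)\subset\B_{2r}$, shows that \emph{$u_j$ depends only on $F|_{D\cap\B_r}$}. We say that $A^\sharp$ gains $\gamma$ if the series converges in distributions and $\|A^\sharp F\|_{\Xs^{s+\gamma}(D\cap\B_r)}\lesssim\|F\|_{\Xs^s(\C^n)}$ for every scale and every $s$.

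A measurable function $G\ge0$ on $D\times D$ is a \emph{Schur kernel} if $\int_DG(z,\zeta)\,dV(\zeta)$ and $\int_DG(z,\zeta)\,dV(z)$ are essentially bounded. The associated integral operator, also written $G$, is bounded on $L^p$ for $1\le p\le\infty$. As $G\ge0$, Minkowski's inequality shows that it is bounded on $\Ys$ too.

\begin{prop}\label{Prop::Transfer}\leavevmode
\begin{enumerate}[(i)]
\item\label{Item::Schur} Let $0\le\gamma\le1$ and let $G$ be a Schur kernel. Suppose that $Au\in W^{1,1}_\loc(D)$ and $\delta^{1-\gamma}|\nabla Au|\le G|u|$ for all $u\in C^\infty(\overline D)$. Then $A^\sharp$ gains $\gamma$.
\item\label{Item::BM} If $Au=\Bc(\1_Du)$, then $A^\sharp$ gains $1$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{Item::Schur} Let $g_j=2^{-j}\nabla Au_j$ on $\{z\in D:\delta(z)\ge2^{-j}r\}$, and $g_j=0$ elsewhere in $\C^n$. By Lemma~\ref{Lem::Reproducing}~\ref{Item::Supp}, $A^\sharp F$ is the restriction of $\sum_ja_j*g_j$ to $D\cap\B_r$. Where $g_j\ne0$ we have $2^{-j}\lesssim\delta$, so
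\[
2^{j\gamma}|g_j|\lesssim\delta^{1-\gamma}|\nabla Au_j|\le G|u_j|.
\]
Lemma~\ref{Lem::Reproducing}~\ref{Item::LP} now gives
\[
\Big\|\sum_ja_j*g_j\Big\|_{\Xs^{s+\gamma}}\lesssim\big\|(2^{js}G|u_j|)_j\big\|_\Ys\lesssim\big\|(2^{js}b_j*F)_j\big\|_\Ys\lesssim\|F\|_{\Xs^s}.
\]

\ref{Item::BM} Since $\Bc$ is a convolution operator, $A^\sharp F=\Bc\dv V$ with $V=\sum_ja_j*(2^{-j}\1_Du_j)$. The field $V$ is supported in $\overline{\B_{3r}}$, and $\|V\|_{\Xs^{s+1}}\lesssim\|F\|_{\Xs^s}$ by Lemma~\ref{Lem::Reproducing}~\ref{Item::LP}. Apply (F3) and (F4).
\end{proof}

\section{Weighted Estimates on Convex Domains}\label{Sec::Kernel}

\begin{defn}
A \emph{model domain} is a set $D=\{z\in U:\rho(z)<0\}\Subset U$ with $0\in bD$, where $U$ is a ball and $\rho\in C^{1,1}(U;\R)$ satisfies $\nabla^2\rho\ge cI$ almost everywhere, for some $c>0$.
\end{defn}

Let $D$ be a model domain. By convexity $\nabla\rho\ne0$ on $bD$, so $-\rho\approx\delta$ in $D$. For $z,\zeta\in D$ put
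\[
\xi=\zeta-z,\qquad\Phi=\partial\rho(\zeta)\cdot\xi-\rho(\zeta),\qquad w=\frac{-\rho(\zeta)}\Phi.
\]
Strong convexity gives $\rho(z)\ge\rho(\zeta)-2\re(\partial\rho(\zeta)\cdot\xi)+\frac c2|\xi|^2$, that is,
\begin{equation}\label{Eqn::Phi}
2\re\Phi\ge-\rho(z)-\rho(\zeta)+\tfrac c2|\xi|^2\approx\delta(z)+\delta(\zeta)+|\xi|^2.
\end{equation}
In particular $|w|\le2$. With $\dbar$ acting in both variables, the Berndtsson--Andersson kernels are
\begin{gather*}
K=\sum_{k=0}^{n-1}(k+1)\,w^{k+2}(\dbar Q)^k\wedge\beta\wedge(\dbar\beta)^{n-1-k},\qquad L=(n+1)\,w^{n+2}(\dbar Q)^n,\\
\text{where}\qquad\beta=\frac{\sum_j\bar\xi_j\,d\zeta_j}{2\pi i\,|\xi|^2},\qquad Q=-\frac{\partial\rho(\zeta)}{2\pi i\,\rho(\zeta)}.
\end{gather*}
The term of $K$ with $k=0$ is $w^2B$, where $B=\beta\wedge(\dbar\beta)^{n-1}$ is the Bochner--Martinelli kernel. The form $\dbar\rho\wedge\partial\rho$ has square zero, so $(\dbar Q)^k=O(|\rho(\zeta)|^{-k-1})$, and
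\begin{equation}\label{Eqn::Weight}
|w^{k+2}(\dbar Q)^k|\lesssim|w|\,|\Phi|^{-k-1}\approx\delta(\zeta)\,|\Phi|^{-k-2}.
\end{equation}
Set $\Kc u=\int_{\zeta\in D}K\wedge u$ and $\Lc u=\int_{\zeta\in D}L\wedge u$. Then $\Kc$ lowers the degree by one, while $\Lc$ maps functions to functions and vanishes in positive degrees.

\begin{lem}\label{Lem::BA}
For every form $u\in C^\infty(\overline D)$ we have $u=\dbar\Kc u+\Kc\dbar u+\Lc u$ in $D$.
\end{lem}

\begin{proof}
For smooth $\rho$ this is the formula of \cite{BA}. We recall how it arises, following \cite[Section~2]{Gotmark}. Let $\iota$ be contraction with $2\pi i\sum_j\xi_j\partial/\partial\zeta_j$, and discard all terms containing some $dz_j$. The full Bochner--Martinelli form $v=\sum_{k<n}\beta\wedge(\dbar\beta)^k$ satisfies $(\iota-\dbar)v=1-[\Delta]$, where $[\Delta]$ is the current of the diagonal. The form
\[
g=\big(1+(\iota-\dbar)Q\big)^{-2}=(w^{-1}-\dbar Q)^{-2}=\sum_{k=0}^n(k+1)w^{k+2}(\dbar Q)^k
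\]
satisfies $(\iota-\dbar)g=0$, and its scalar part is $1$ on the diagonal. Hence $(\iota-\dbar)(g\wedge v)=g-[\Delta]$, whose $(n,n)$ component reads $\dbar K=[\Delta]-L$. Koppelman's formula \cite[Theorem~2.3]{Gotmark} on $\{\rho<-\tau\}$ gives the stated identity with the extra term $\int_{\{\rho=-\tau\}}K\wedge u$. By \eqref{Eqn::Weight} this term is $O(\tau)$, locally uniformly in $z$. Let $\tau\to0$.

In general, let $\rho_\eps$ be the convolution of $\rho$ with a nonnegative radial mollifier, on a slightly smaller ball. It is strongly convex and $\rho_\eps\ge\rho$, so the domains $D_\eps=\{\rho_\eps<0\}$ lie in $D$ and exhaust it. We have $\rho_\eps\to\rho$ in $C^1$, and $\nabla^2\rho_\eps\to\nabla^2\rho$ boundedly almost everywhere. Extend the kernels of $D_\eps$ by zero for $\zeta\notin D_\eps$. They converge almost everywhere to $K$ and $L$. For $z$ in a compact subset of $D$ they are $O(|\xi|^{1-2n})$ uniformly in small $\eps$, by \eqref{Eqn::Phi} and \eqref{Eqn::Weight}. By dominated convergence the identity passes to the limit in distributions.
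\end{proof}

\begin{prop}\label{Prop::Kernel}
The functions $\delta(z)^{1/2}|\nabla_z(K-B)|$ and $\delta(z)|\nabla_zL|$ are Schur kernels.
\end{prop}

\begin{proof}
\emph{Pointwise bounds.} The form $\dbar Q$ does not depend on $z$, and $|\nabla_zw|\lesssim|w|/|\Phi|$. The coefficients of $\beta\wedge(\dbar\beta)^{n-1-k}$ are smooth in $\xi\ne0$ and homogeneous of degree $2k+1-2n$. For $k\ge1$, by \eqref{Eqn::Weight} and $|\xi|^2\lesssim|\Phi|$, the gradient of the $k$-th term of $K$ is therefore at most a constant times
\[
\frac{|w|}{|\Phi|^{k+1}|\xi|^{2n-2k-1}}\Big(\frac1{|\Phi|}+\frac1{|\xi|}\Big)\lesssim\frac{|w|}{|\Phi|^3|\xi|^{2n-3}}+\frac{|w|}{|\Phi|^2|\xi|^{2n-2}}\lesssim\frac{|w|}{|\Phi|^3|\xi|^{2n-3}}+\frac{|w|}{|\Phi|\,|\xi|^{2n-1}}.
\]
The last step is the inequality of arithmetic and geometric means. The remaining part of $K-B$ is $(w^2-1)B$. Since $|w-1|\lesssim|\xi|/|\Phi|$, its gradient is $O(|\Phi|^{-1}|\xi|^{1-2n})$. Altogether,
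\begin{equation}\label{Eqn::Pointwise}
|\nabla_z(K-B)|\lesssim\frac{\delta(\zeta)}{|\Phi|^4|\xi|^{2n-3}}+\frac1{|\Phi|\,|\xi|^{2n-1}},\qquad|\nabla_zL|\lesssim\frac{\delta(\zeta)}{|\Phi|^{n+3}}.
\end{equation}
When $n=1$, the term with $|\xi|^{2n-3}$ is omitted here and below.

\emph{Integration.} Fix one of the points $z,\zeta$ and call it $x$. Let $E_t$ be the set of values of the other point for which $t/2<|\Phi|\le t$. By \eqref{Eqn::Phi}, $E_t$ is empty unless $\delta(x)\lesssim t\lesssim1$, and on $E_t$ we have
\[
\delta(z)+\delta(\zeta)+|\xi|^2\lesssim t,\qquad|\partial\rho(x)\cdot\xi|\le|\Phi|+|\rho(\zeta)|+C|\xi|^2\lesssim t.
\]
We claim that
\begin{equation}\label{Eqn::Volume}
|E_t|\lesssim t^{n+1},\qquad\int_{E_t}|\xi|^{3-2n}\,dV\lesssim t^{5/2},\qquad\int_{E_t}|\xi|^{1-2n}\,dV\lesssim t.
\end{equation}
This is clear for $t$ bounded away from $0$. For small $t$ the point $x$ is near $bD$, so $|\partial\rho(x)|\gtrsim1$. In suitable unitary coordinates $\xi=(\xi',\xi_n)$, the set $E_t$ then lies in $\{|\xi'|\lesssim t^{1/2},\ |\xi_n|\lesssim t\}$. This gives the first bound. The second follows from $|\xi|\ge|\xi'|$, and the third from $\int_{\C^{n-1}}|\xi|^{1-2n}\,dV(\xi')=C|\xi_n|^{-1}$.

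For either choice of $x$ we have $\delta(z)^{1/2}\delta(\zeta)\lesssim\delta(x)^{1/2}t$ and $\delta(z)\delta(\zeta)\lesssim\delta(x)t$ on $E_t$. So \eqref{Eqn::Pointwise} and \eqref{Eqn::Volume} give
\[
\int_{E_t}\delta(z)^{1/2}|\nabla_z(K-B)|\,dV\lesssim\Big(\frac{\delta(x)}t\Big)^{1/2}+t^{1/2},\qquad\int_{E_t}\delta(z)|\nabla_zL|\,dV\lesssim\frac{\delta(x)}t.
\]
The sums over dyadic $t$ with $\delta(x)\lesssim t\lesssim1$ are bounded independently of $x$.
\end{proof}

\section{Local Homotopy Formulae}\label{Sec::Local}

\begin{defn}\label{Defn::Convex}
A bounded $C^{1,1}$ domain $\Omega$ is \emph{locally strongly $\C$-linearly convexifiable} if near each boundary point there are holomorphic coordinates, a $C^{1,1}$ defining function $\varrho$ and a constant $c>0$ such that, in these coordinates,
\begin{equation}\label{Eqn::CLinear}
|\partial\varrho(\zeta)\cdot(\zeta-z)|\ge c|\zeta-z|^2\qquad\text{for all }z\in\Omega\text{ and }\zeta\in b\Omega\text{ near that point}.
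\end{equation}
\end{defn}

The condition does not depend on $\varrho$, since the gradients of two defining functions differ on $b\Omega$ by a positive continuous factor.

\begin{lem}\label{Lem::Convexify}
Let $\Omega$ be as in Definition~\ref{Defn::Convex} and let $\zeta_0\in b\Omega$. There are a model domain $D$ and a biholomorphism $\Theta$ from a ball $\B_\tau$ onto a neighborhood of $\zeta_0$ such that $\Theta(0)=\zeta_0$ and $\Theta^{-1}(\Omega)=D\cap\B_\tau$.
\end{lem}

\begin{proof}
After a translation and a unitary map, we may assume that $\zeta_0=0$ and that \eqref{Eqn::CLinear} holds with $\varrho(z)=\sigma(z',\re z_n)-\im z_n$. Here $\sigma\in C^{1,1}$, $\sigma(0)=0$ and $\nabla\sigma(0)=0$. By continuity, \eqref{Eqn::CLinear} also holds for $z\in b\Omega$. Let $e_n=(0,\dots,0,1)$. We work near $0$, and $c$ denotes positive constants that may change.

Let $\zeta\in b\Omega$, and let $v\ne0$ be small with $\partial\varrho(\zeta)\cdot v=0$. Then \eqref{Eqn::CLinear} shows that $\zeta+v\notin\Omega$, so $h:=\varrho(\zeta+v)$ satisfies $0\le h\lesssim|v|^2$. Applying \eqref{Eqn::CLinear} to the boundary point $z=\zeta+v+ihe_n$ gives $h\ge c|v|^2$. Now $\nabla\varrho$ is independent of $\im z_n$, and it is differentiable almost everywhere by Rademacher's theorem. Hence, for almost every $z$ near $0$,
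\[
\nabla^2\varrho(z)(v,v)\ge c|v|^2\qquad\text{whenever }\partial\varrho(z)\cdot v=0.
\]
An arbitrary vector $v$ is the sum of such a vector and $\lambda e_n$, where $\lambda=v_n+O(|z||v|)$. As $\nabla^2\varrho$ is bounded, there is $\Lambda>0$ such that for almost every $z$ near $0$,
\begin{equation}\label{Eqn::Hessian}
\nabla^2\varrho(z)(v,v)\ge c|v|^2-\Lambda|v_n|^2\qquad\text{for all }v\in\C^n.
\end{equation}

Put $\Theta(z)=(z',z_n-i\Lambda z_n^2)$ and $\rho_1=\varrho\circ\Theta+2\Lambda(\varrho\circ\Theta)^2$. Since $d\varrho(0)v=-\im v_n$, the chain rule gives, almost everywhere,
\[
\nabla^2\rho_1(z)(v,v)=\nabla^2\varrho(\Theta(z))(v,v)+2\Lambda\re(v_n^2)+4\Lambda(\im v_n)^2+O(|z||v|^2).
\]
The two middle terms add up to $2\Lambda|v_n|^2$. By \eqref{Eqn::Hessian} there is a ball $U=\B_{3\tau}$ on which $\nabla^2\rho_1\ge cI$ almost everywhere, $\Theta$ is injective, and $\rho_1$ has the same sign as $\varrho\circ\Theta$. Finally let $\rho=\rho_1+M\max(|z|^2-\tau^2,0)^2$, with $M$ so large that $\rho>0$ for $2\tau\le|z|<3\tau$. The added term is convex and $C^{1,1}$, and it vanishes on $\B_\tau$. So $D=\{z\in U:\rho(z)<0\}$ has the required properties.
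\end{proof}

\begin{thm}\label{Thm::Local}
Let $D$ be a model domain and let $r$ be as in Section~\ref{Sec::Reproducing}. Then $\Kc^\sharp$ gains $\frac12$ and $\Lc^\sharp$ gains $0$. For every form $F\in\Es'(\B_r)$,
\begin{equation}\label{Eqn::Local}
F=\dbar\Kc^\sharp F+\Kc^\sharp\dbar F+\Lc^\sharp F+\theta*F\qquad\text{on }D\cap\B_r.
\end{equation}
Moreover $\Kc^\sharp F$ depends only on $F|_{D\cap\B_r}$, and $\Lc^\sharp$ vanishes in positive degrees.
\end{thm}

\begin{proof}
Write $\Kc u=\Bc(\1_Du)+\int_D(K-B)\wedge u$. For $z$ in a compact subset of $D$, the kernels $K-B$ and $L$ and their $z$-gradients are $O(|\xi|^{1-2n})$. So the corresponding integrals lie in $W^{1,1}_\loc(D)$ and may be differentiated once under the integral sign. The estimates now follow from Propositions~\ref{Prop::Kernel} and~\ref{Prop::Transfer}, with $\gamma=\frac12$ for $K-B$ and $\gamma=0$ for $L$.

Apply Lemma~\ref{Lem::BA} to $u_j=(b_j*F)|_D$, noting that $\dbar u_j=(b_j*\dbar F)|_D$. Convolve the resulting identity with $2^{-j}\dv a_j$ and sum over $j$. By Lemma~\ref{Lem::Reproducing}~\ref{Item::Sum} this gives \eqref{Eqn::Local}. The last two assertions follow from \eqref{Eqn::Sharp}.
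\end{proof}

\section{Proof of the Main Theorem}\label{Sec::Proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}]
By Lemma~\ref{Lem::Convexify}, $\Omega$ is biholomorphic to a convex set near each boundary point. Pseudoconvexity is a local property of the boundary \cite[Theorem~2.6.10]{HormanderBook}, so $\Omega$ is pseudoconvex. It remains to construct the operator $\Hc'$ of Proposition~\ref{Prop::Parametrix}.

Cover $b\Omega$ by finitely many sets $W_\nu=\Theta_\nu(\B_{r_\nu})$, $\nu\ge1$. Here $\Theta_\nu$ is a chart from Lemma~\ref{Lem::Convexify}, and $r_\nu<\tau_\nu$ is small enough for Theorem~\ref{Thm::Local}. Let $T_\nu$ and $L_\nu$ be the operators $\Kc^\sharp$ and $F\mapsto\Lc^\sharp F+\theta*F$, transported to $W_\nu$ by $\Theta_\nu$. Also put $W_0=\Omega$, $T_0=\Bc$ and $L_0=0$. Holomorphic pullbacks commute with $\dbar$, so \eqref{Eqn::Local} and (F4) give
\begin{equation}\label{Eqn::Chart}
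F=\dbar T_\nu F+T_\nu\dbar F+L_\nu F\quad\text{on }\Omega\cap W_\nu,\qquad F\in\Es'(W_\nu).
\end{equation}

Choose real $\chi_\nu\in C_c^\infty(W_\nu)$ with $\sum_\nu\chi_\nu^2=1$ near $\overline\Omega$. Given $f\in\Ss'(\Omega)$, take any extension $F$ to $\C^n$ and set
\[
\Hc'f=\sum_\nu\chi_\nu T_\nu(\chi_\nu F)\qquad\text{on }\Omega.
\]
By Theorem~\ref{Thm::Local} this does not depend on the choice of $F$. By \eqref{Eqn::Chart} and the Leibniz rule,
\[
\Rc f=f-\dbar\Hc'f-\Hc'\dbar f=\sum_\nu\Big(\chi_\nu L_\nu(\chi_\nu F)+\chi_\nu T_\nu(\dbar\chi_\nu\wedge F)-\dbar\chi_\nu\wedge T_\nu(\chi_\nu F)\Big).
\]
By Theorem~\ref{Thm::Local}, (F3) and (F4), every term containing $T_\nu$ gains $\frac12$. The terms containing $L_\nu$ gain $0$, and in positive degrees they gain any amount, since only the convolution with $\theta$ remains. Take the infimum over all extensions $F$. We find that $\Hc'$ gains $\frac12$, and that $\Rc$ gains $0$ on functions and $\frac12$ in positive degrees. Proposition~\ref{Prop::Parametrix} completes the proof.
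\end{proof}

\appendix
\section{Standard Facts on Function Spaces}\label{Sec::Spaces}

On $\C^n=\R^{2n}$, the space $H^{s,p}$ is $(\id-\Delta)^{-s/2}L^p$, and $\Co^s$ is the Besov space $B^s_{\infty\infty}$. For an open set $U$, the space $\Xs^s(U)$ consists of the restrictions to $U$ of elements of $\Xs^s(\C^n)$, with the quotient norm. On bounded Lipschitz domains, $\Co^s(U)$ agrees with the space defined intrinsically, by differences for $s>0$ and by sums of derivatives for $s\le0$; see \cite{Dispa} and \cite[Section~1.11]{TriebelIII}. These are the spaces used in \cite{Yao}.

Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $\B_1$ and $\supp\widehat\phi\subset\B_2$. Let $\Delta_0$ be convolution with $\phi$. For $k\ge1$ let $\Delta_k$ be convolution with $\phi_{[2^{-k}]}-\phi_{[2^{1-k}]}$, a kernel whose moments all vanish. We use the following facts.

\begin{enumerate}[(F1)]
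\item $\|F\|_{\Xs^s}\approx\|(2^{ks}\Delta_kF)_{k\ge0}\|_\Ys$; see \cite[Sections~2.5.6 and 2.5.7]{TriebelI}.
\item $\|(\Mc g_j)_j\|_\Ys\lesssim\|(g_j)_j\|_\Ys$. This is the Fefferman--Stein inequality \cite{FS} for $L^p(\ell^2)$, and it is trivial for $L^\infty(\ell^\infty)$.
\item First order derivatives gain $-1$. Multiplication by a test function gains $0$, and so does pullback by a smooth diffeomorphism after multiplication by a test function. Convolution with a Schwartz function gains any amount. See \cite[Section~2.3.8]{TriebelI} and \cite[Sections~4.2 and 4.3]{TriebelII}.
\item The operator $\Bc F=\int_\zeta B\wedge F$ satisfies $F=\dbar\Bc F+\Bc\dbar F$ for all forms $F\in\Es'(\C^n)$. This is \cite[Chapter~IV, \S1]{Range}, extended to distributions by mollification. Its coefficients are convolutions with first derivatives of the fundamental solution of the Laplacian. So for test functions $\chi,\chi'$, the operator $\chi\Bc\chi'$ is pseudodifferential of order $-1$ and gains $1$; see \cite[Section~6.2]{TriebelII}.
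\item If $\Omega$ is bounded, then $\Ss'(\Omega)=\bigcup_sH^{s,2}(\Omega)$, because a compactly supported distribution has finite order. By the Sobolev and Rellich theorems, $\Xs^m(\Omega)\subset L^2(\Omega)\subset\Xs^{-m}(\Omega)$ continuously for $m>n$, and $H^{1/2,2}(\Omega)\subset L^2(\Omega)$ compactly.
\end{enumerate}

\begin{thebibliography}{CMT13}

\bibitem[BA82]{BA} B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no.~3, 91--110.

\bibitem[CMT13]{CMT} M.~Costabel, A.~McIntosh and R.~J. Taggart, \emph{Potential maps, Hardy spaces, and tent spaces on special Lipschitz domains}, Publ. Mat. \textbf{57} (2013), 295--331; arXiv:1006.0562.

\bibitem[Dis03]{Dispa} S.~Dispa, \emph{Intrinsic characterizations of Besov spaces on Lipschitz domains}, Math. Nachr. \textbf{260} (2003), 21--33.

\bibitem[FS71]{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

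\bibitem[Gon19]{Gong} X.~Gong, \emph{H\"older estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}, Math. Ann. \textbf{374} (2019), 841--880.

\bibitem[GL21]{GongLanzani} X.~Gong and L.~Lanzani, \emph{Regularity of a $\overline\partial$-solution operator for strongly $\mathbf C$-linearly convex domains with minimal smoothness}, J. Geom. Anal. \textbf{31} (2021), 6796--6818.

\bibitem[GS25]{GongShi} X.~Gong and Z.~Shi, \emph{A homotopy formula for $a_q$ domains in complex manifolds}, arXiv:2503.22953.

\bibitem[G\"ot08]{Gotmark} E.~G\"otmark, \emph{Weighted integral formulas on manifolds}, Ark. Mat. \textbf{46} (2008), 43--68; arXiv:math/0611082.

\bibitem[H\"or65]{Hormander65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[H\"or90]{HormanderBook} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

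\bibitem[LTL08]{LTL} C.~Laurent-Thi\'ebaut and J.~Leiterer, \emph{Global homotopy formulas on $q$-concave CR manifolds for small degrees}, J. Geom. Anal. \textbf{18} (2008), 511--536.

\bibitem[Lei96]{Leiterer} J.~Leiterer, \emph{From local to global homotopy formulas for $\overline\partial$ and $\overline\partial_b$}, Geometric complex analysis (Hayama, 1995), World Scientific, 1996, 385--391.

\bibitem[Ran86]{Range} R.~M. Range, \emph{Holomorphic functions and integral representations in several complex variables}, Graduate Texts in Mathematics 108, Springer, 1986.

\bibitem[Ryc99]{Rychkov} V.~S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem[SY24]{ShiYaoNeg} Z.~Shi and L.~Yao, \emph{A solution operator for the $\overline\partial$ equation in Sobolev spaces of negative index}, Trans. Amer. Math. Soc. \textbf{377} (2024), 1111--1139.

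\bibitem[SY25]{ShiYaoC2} Z.~Shi and L.~Yao, \emph{Sobolev $\frac12$ estimate for the $\overline\partial$ equation on strictly pseudoconvex domains with $C^2$ boundary}, Amer. J. Math. \textbf{147} (2025), 235--277.

\bibitem[Ste70]{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Tri83]{TriebelI} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem[Tri92]{TriebelII} H.~Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\bibitem[Tri06]{TriebelIII} H.~Triebel, \emph{Theory of function spaces III}, Birkh\"auser, 2006.

\bibitem[Yao24]{Yao} L.~Yao, \emph{A universal $\overline\partial$ solution operator on nonsmooth strongly pseudoconvex domains}, arXiv:2412.20312.

\end{thebibliography}
\end{document}
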